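\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}
\title[Classical scattering in random decaying potentials]{Classical scattering in random slowly decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{70H05, 60K37, 60G42, 81U05.}

\begin{abstract}
We determine the decay rates for which a classical particle in a random potential on $\R^d$, $d\geq2$, has an asymptotic velocity. For potentials of size $|x|^{-\alpha}$ with unit correlation length there are two thresholds. Almost surely, \emph{every} unbounded trajectory of positive energy scatters if $\alpha>3/4$, and asymptotic completeness holds in the sense of Liouville measure if $\alpha>1/2$. For nondegenerate randomness, each statement fails at and below its threshold. The deterministic threshold is $\alpha=1$. We also find the sharp conditions when the correlation length grows like a power of $|x|$, as in the work of Rodnianski and Schlag (Int. Math. Res. Not., 2003).
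\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the Hamiltonian $H(x,\xi)=\frac12|\xi|^2+V(x)$ on $\R^d\times\R^d$, $d\geq 2$, with equations of motion
\begin{align}\label{Newton}
\dot x=\xi,\qquad \dot\xi=-\nabla V(x).
\end{align}
We say that a trajectory \emph{scatters} (forward in time) if $\xi(t)$ has a nonzero limit $\xi_+$ as $t\to+\infty$. If $V\to0$ and $\nabla V=\mathcal{O}(|x|^{-1-\epsilon})$ at infinity, then a trajectory of positive energy either scatters or is bounded for $t\geq0$. This is the starting point of classical scattering theory \cite{Hunziker,Simon,Herbst,DG}. The power in the condition on the force cannot be lowered (see Appendix \ref{appendix}).

For random potentials one expects that less decay is enough. Rodnianski and Schlag \cite{RS} established classical scattering, and the existence of modified quantum wave operators, for a class of random long range potentials outside the standard deterministic classes. The quantum problem was then taken much further. Bourgain \cite{Bourgain} proved almost sure scattering for Anderson potentials on $\Z^2$ of size $|x|^{-\alpha}$, $\alpha>1/2$, and Denisov \cite{Denisov} obtained absolutely continuous spectrum in the continuum for the same exponents. These proofs give no information about trajectories. To our knowledge, the range of decay rates in which the classical particle scatters has remained undetermined, and no result was available for Anderson type potentials with $\alpha\leq1$.

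In this paper we determine this range. Let $\alpha>0$ and $0\leq\beta<1$, and write $\langle x\rangle=1+|x|$. Fix a family of open balls $B_j=B(x_j,r_j)$ with bounded overlap and with radii $r_j\asymp\langle x_j\rangle^{\beta}$. We call them \emph{cells}. The potential is
\begin{align}\label{model}
V=\sum_jV_j,\qquad V_j=0\ \mbox{ outside } B_j,\qquad |\partial^{\gamma}V_j|\lesssim\langle x_j\rangle^{-\alpha-\beta|\gamma|}\quad(|\gamma|\leq3),
\end{align}
where the $V_j$ are \textbf{independent, mean-zero, real random $C^3$ functions} and the implicit constants are deterministic. Thus $V$ has size $|x|^{-\alpha}$ and correlation length $|x|^{\beta}$. The deterministic theory applies if $\alpha+\beta>1$. The basic example, with $\beta=0$, is the Anderson potential
\begin{align}\label{Anderson}
V(x)=\sum_{j\in\Z^d}\omega_j\langle j\rangle^{-\alpha}\varphi(x-j),
\end{align}
where $\varphi\in C_c^{\infty}(\R^d)$ and the $\omega_j\in[-1,1]$ are independent with mean zero.

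Our first result holds for all trajectories at once.

\begin{theorem}\label{thm all}
Let $4\alpha+3\beta>3$ and $0<\delta<\min(\frac{4\alpha}{3}+\beta-1,\frac{2\alpha}{3})$. Almost surely, for every $E_0>0$ there is $R_0$ with the following property. Every trajectory of energy at least $E_0$ with $|x(0)|\geq R_0$ and $x(0)\cdot\xi(0)\geq0$ scatters, and
\begin{align*}
|\xi(t)-\xi_+|\lesssim|x(t)|^{-\delta},\qquad t\geq0.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor all}
Let $4\alpha+3\beta>3$. Almost surely, every trajectory of positive energy either scatters or is bounded for $t\geq0$, and every trajectory of sufficiently high energy scatters.
\end{corollary}

\begin{proof}
An unbounded trajectory passes through a point with $|x|\geq R_0$ and $x\cdot\xi\geq0$. This gives the first claim. If a trajectory of energy $E\geq1$ is bounded for $t\geq0$, then its limit set contains a trajectory that is bounded for all times. By Theorem \ref{thm all} with $E_0=1$ and time reversal, that trajectory stays in $B(0,R_0)$. Since the force is bounded, this is impossible for large $E$.
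\end{proof}

If we disregard sets of Liouville measure zero, then a slower decay suffices. For a compact interval $I\subset(0,\infty)$, let $N_{\pm}(I)$ be the set of points of $H^{-1}(I)$ whose trajectories do not scatter as $t\to\pm\infty$.

\begin{theorem}\label{thm ae}
Let $2\alpha+\beta>1$. Almost surely, for every compact interval $I\subset(0,\infty)$, the sets $N_+(I)$ and $N_-(I)$ have finite Lebesgue measure and coincide up to a null set.
\end{theorem}

This is asymptotic completeness: up to a null set, $H^{-1}(I)$ consists of an invariant set of finite measure (the bound states) and of trajectories that scatter in both time directions.

For the converse statements we must exclude examples such as $V=0$. We call $V$ \emph{nondegenerate} if for every $y\in\R^d$ and all orthogonal unit vectors $e,n$ there is a cell $B_j\ni y$ such that
\begin{align}\label{nondeg}
\E\Big|\int_{\R}n\cdot\nabla V_j(y+te)\,\rd t\Big|^2\gtrsim\langle y\rangle^{-2\alpha}.
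\end{align}
For instance, this holds for \eqref{Anderson} if the $\omega_j$ are random signs and the bumps are nonnegative and randomly displaced. Examples for all $\alpha,\beta$ are given in Appendix~\ref{appendix}.

\begin{theorem}\label{thm sharp}
Let $V$ be nondegenerate.
\begin{itemize}
\item[\rm(i)] Let $4\alpha+3\beta\leq3$ and $E>0$. Almost surely, there is a trajectory of energy $E$ such that $|x(t)|\asymp t$ as $t\to+\infty$, but $\xi(t)$ has no limit.
\item[\rm(ii)] Let $2\alpha+\beta\leq1$. Almost surely, the initial conditions of the scattering trajectories form a set of Lebesgue measure zero.
\end{itemize}
\end{theorem}

\begin{remark}
For nondegenerate potentials with $\beta=0$ we obtain three regimes, in every dimension $d\geq2$.
\begin{itemize}
\item If $\alpha>3/4$, all unbounded trajectories of positive energy scatter.
\item If $1/2<\alpha\leq3/4$, asymptotic completeness holds, but some trajectories escape at a linear rate without an asymptotic velocity.
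\item If $\alpha\leq1/2$, almost no trajectory scatters.
\end{itemize}
The exponent $1/2$ is the same as in the quantum results \cite{Bourgain,Denisov}.
\end{remark}

\begin{remark}\label{rem scales}
The exponents can be read off as follows. At distance $R$ from the origin the amplitude is $a=R^{-\alpha}$ and the cell size is $h=R^{\beta}$. A typical trajectory crosses $R/h$ cells and is deflected by $a(R/h)^{1/2}$. This is small if $2\alpha+\beta>1$. The second threshold comes from the intermediate scales
\begin{align}\label{scales}
\sigma=a^{2/3},\qquad \ell=h/\sigma.
\end{align}
Over the distance $\ell$ a trajectory is deflected by about $\sigma$, and it moves away from a straight line by about one cell. Up to this distance all trajectories see the same cancellation as straight lines. Beyond it, exceptional trajectories can add up their deflections without cancellation. The total is $\sigma R/\ell=R^{1-\beta-4\alpha/3}$.
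\end{remark}

\begin{remark}
Theorems \ref{thm all} and \ref{thm ae} do not require \eqref{nondeg}. For the potential \eqref{Anderson} without displacements, \eqref{nondeg} can fail along lattice directions, and we make no claim of sharpness for that particular model. We also do not decide whether typical trajectories are unbounded when $2\alpha+\beta\leq1$.
\end{remark}

The main step is the proof of Theorem \ref{thm sharp} (i). When $2\alpha+\beta>1$, the trajectories in question cannot be found by following a fixed initial condition. We follow a whole arc of trajectories instead. Such an arc contains pairs whose velocities differ by a fixed multiple of $\sigma$. Within a distance of order $\ell$, the two members of a pair separate and meet independent cells. By keeping the better one we gain $c\sigma$ on average, in any transverse direction we like (Proposition \ref{prop steering}). We use this gain both to move the velocities and to keep the arc from collapsing. There is no logarithmic loss, and this is why the endpoint is included.

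Some ingredients have a long history. The approximation of the velocity by a martingale underlies the diffusion limits of Kesten--Papanicolaou \cite{KP}, D\"urr--Goldstein--Lebowitz \cite{DGL} and Komorowski--Ryzhik \cite{KR} for weak stationary fields; see also \cite{KS} for asymptotic velocities in stationary potentials. Averaging a random decaying potential along trajectories is the method of \cite{RS}. Our comparison of a trajectory with translated lines is an elementary case of the use of averaged vector fields, as in \cite{CG}. The length $\ell$ is the distance at which caustics appear in a random medium \cite{White}. In the physics literature, the same scaling gives the collective pinning force $a^{4/3}$ on an elastic line \cite{LO}.

\subsection*{Notation}
The relation $A\lesssim B$ stands for $A\leq CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Constants are deterministic. They may depend on $d,\alpha,\beta,\delta$, on the constants in the assumptions on $V$, and on the range of energies. Unnumbered constants $c,C$ may change from line to line. We write $\PP$ and $\E$ for probability and expectation, $\angle(\xi,e)$ for the angle between two vectors, and $r_+=\max(r,0)$. We often use that only $\mathcal{O}(1)$ cells come within distance $\mathcal{O}(\langle y\rangle^{\beta})$ of a point $y$. In particular, $|\partial^{\gamma}V(y)|\lesssim\langle y\rangle^{-\alpha-\beta|\gamma|}$ for $|\gamma|\leq3$, and the flow \eqref{Newton} is complete.

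\subsection*{Organization}
Section \ref{sec entropy} contains a uniform bound for line integrals and the proof of Theorem \ref{thm all}. In Section \ref{sec martingale} we approximate the velocity by a martingale and bound its fluctuations from above and below. Section \ref{sec steering} contains the local steering estimate. In Section \ref{sec global} we iterate the local estimates to prove Theorems \ref{thm ae} and \ref{thm sharp}.

\section{Entropy bound}\label{sec entropy}

In this section $R$ is a large power of two, $a=R^{-\alpha}$ and $h=R^{\beta}$.

\subsection{Line integrals}

\begin{lemma}\label{lemma lines}
Almost surely, the following holds for all sufficiently large $R$. For every line segment $S\subset\{R/4\leq|x|\leq4R\}$, of length $|S|$, and for $|\gamma|\in\{1,2\}$,
\begin{align}\label{line bound}
\Big|\int_S\partial^{\gamma}V\Big|\lesssim ah^{1-|\gamma|}(1+|S|/h)^{1/2}(\log R)^{1/2}.
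\end{align}
\end{lemma}

\begin{proof}
A fixed segment in $\{R/8\leq|x|\leq8R\}$ meets $\mathcal{O}(1+|S|/h)$ cells. Their contributions to the integral are independent, have mean zero and are $\mathcal{O}(ah^{1-|\gamma|})$. By Hoeffding's inequality, \eqref{line bound} holds with constant $K$ outside an event of probability $2R^{-cK^2}$. We apply this to the $R^{\mathcal{O}(1)}$ segments with endpoints in the lattice $R^{-\alpha-3}\Z^d$. For large $K$ the failure probabilities are summable over these segments and over $R$, so the Borel--Cantelli lemma applies. The integral is a Lipschitz function of the endpoints, with constant $\mathcal{O}(R)$. Passing to an arbitrary segment therefore costs $\mathcal{O}(R^{-\alpha-2})$, which is acceptable.
\end{proof}

\subsection{From lines to trajectories}
Fix a realization of $V$ as in Lemma \ref{lemma lines}, and put $\kappa=(a^2\log R)^{1/3}$.

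\begin{lemma}\label{lemma uniform}
Let $E_0>0$ and let $R$ be sufficiently large. Consider an arc of a trajectory of energy at least $E_0$ that starts in $\{R\leq|x|\leq2R\}$ and has length at most $R/10$. Along this arc the velocity changes by $\mathcal{O}(\kappa+\kappa^2R/h)$.
\end{lemma}

\begin{proof}
By conservation of energy, the speed on the arc is at least $E_0^{1/2}$ and varies by less than a factor of two. Let $\eta>0$ be a small constant. It suffices to show that the velocity changes by $\mathcal{O}(\kappa)$ on each subarc of length at most $\eta h/\kappa$.

Parametrize such a subarc by time $t\in[0,T]$. Then $T|\xi(0)|\leq\min(2\eta h/\kappa,R/5)$. Set
\begin{align*}
y(t)=x(t)-t\xi(0),\qquad F(t,y)=\int_0^t\nabla V(y+t'\xi(0))\,\rd t'.
\end{align*}
For $y=y(t)$, the segment of integration ends at $x(t)$ and lies in the annulus of Lemma \ref{lemma lines}. Since $a\kappa^{-1/2}(\log R)^{1/2}=\kappa$, we obtain
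\begin{align*}
|F(t,y(t))|\lesssim\kappa,\qquad|\nabla_yF(t,y(t))|\lesssim\kappa/h,
\end{align*}
uniformly in $\eta\leq1$. By the chain rule and \eqref{Newton},
\begin{align*}
\dot y(t)=-\int_0^t\nabla V(x(t'))\,\rd t'=-F(t,y(t))+\int_0^t\nabla_yF(t',y(t'))\,\dot y(t')\,\rd t'.
\end{align*}
Hence $\sup|\dot y|\leq C\kappa+C\eta\sup|\dot y|$. For small $\eta$ the last term can be absorbed. This proves the claim, because $\dot y(t)=\xi(t)-\xi(0)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm all}}
By the choice of $\delta$, we have $\kappa+\kappa^2R/h\lesssim R^{-\delta}$. Divide the trajectory into consecutive arcs, where an arc that starts in $\{R\leq|x|<2R\}$ has length $R/10$. As long as $\angle(\xi(t),\xi(0))\leq1/10$, the assumption $x(0)\cdot\xi(0)\geq0$ implies that $|x(t)|$ is comparable to $|x(0)|$ plus the distance travelled. During this time each value of $R$ occurs for $\mathcal{O}(1)$ arcs, and Lemma \ref{lemma uniform} gives
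\begin{align*}
|\xi(t)-\xi(0)|\lesssim\sum_{R\gtrsim|x(0)|}R^{-\delta}\lesssim|x(0)|^{-\delta}.
\end{align*}
If $R_0$ is large, the angle therefore never reaches $1/10$. Summing over the arcs after time $t$ gives the convergence of $\xi(t)$ and the stated rate. \qed

\section{Martingale approximation}\label{sec martingale}

\subsection{Foliation by hyperplanes}
Fix a compact interval $\Lambda\subset(0,\infty)$ of speeds, a point $x_*$ and a unit vector $e$ such that
\begin{align}\label{outgoing}
x_*\cdot e\geq-R/2,\qquad R=|x_*|.
\end{align}
From now on $R$ is any sufficiently large number. All constants are uniform in $x_*$ and $e$. Define the \emph{level} of a point $y$, and a cone with apex $x_*$, by
\begin{align*}
s(y)=R+e\cdot(y-x_*),\qquad\Gamma=\{x_*\}\cup\{y:\,\angle(y-x_*,e)\leq1/10\}.
\end{align*}
By \eqref{outgoing} we have $s(y)\asymp|y|$ on $\Gamma$. We reveal the cells in the order of their lowest levels $s_j=\inf_{B_j}s$. Let $\F_b$ be the $\sigma$-algebra generated by the $V_j$ with $s_j\leq b$. Conditional probability and expectation given $\F_b$ are denoted by $\PP_b$ and $\E_b$.

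\begin{definition}
A \emph{state at level $b\geq R$} is an $\F_b$-measurable point $(x,\xi)$ with
\begin{align*}
x\in\Gamma,\qquad s(x)=b,\qquad|\xi|\in\Lambda,\qquad\angle(\xi,e)\leq1/20.
\end{align*}
It may be defined only on an event in $\F_b$. Statements about it then refer to that event.
\end{definition}

We parametrize the trajectory of a state by its level and write $x(s),\xi(s)$. This is possible up to the first level $\tau$ at which $\angle(\xi,e)=1/10$. Until then the trajectory stays in $\Gamma$, its speed is comparable to one, and
\begin{align}\label{slope}
\frac{\rd x}{\rd s}=\frac{\xi}{e\cdot\xi}.
\end{align}
For $s>\tau$ we set $\xi(s)=\xi(\tau)$. Throughout this section,
\begin{align}\label{window}
a=b^{-\alpha},\qquad h=b^{\beta},\qquad b+h\leq b'\leq2b,\qquad q=a^2(b'-b)/h.
\end{align}

\subsection{Upper bounds}
Given a state at level $b$, define for $b<s_j\leq b'$
\begin{align}\label{def Y}
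A_j=\{\tau>s_j,\ |x(s_j)-x_j|\leq4r_j\},\quad
Y_j=-\mathbf{1}_{A_j}\int_{\R}\nabla V_j(x(s_j)+t\xi(s_j))\,\rd t.
\end{align}
Let $M(s)=\sum_{b<s_j\leq s}Y_j$.

\begin{lemma}\label{lemma martingale}
The $Y_j$, listed in increasing order of $s_j$, are martingale differences under $\PP_b$. Moreover,
\begin{align}
\sup_{b\leq s\leq b'}|\xi(s)-\xi(b)-M(s)|&\lesssim a+q,\label{approx}\\
\PP_b\Big(\sup_{b\leq s\leq b'}|M(s)|>\lambda\sqrt q\Big)&\lesssim\exp(-c\lambda^2),\qquad\lambda>0.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
The event $A_j$ can occur only for $j$ in a finite deterministic set, and these cells have $|x_j|\asymp b$ and $r_j\asymp h$. The trajectory up to level $s_j$ is determined by the $V_i$ with $s_i<s_j$. Since $V_j$ is independent of the other $V_i$ and has mean zero, the $Y_j$ are martingale differences, however ties are broken.

We have $|Y_j|\lesssim a\mathbf{1}_{A_j}$. All cells for which $A_j$ occurs lie within distance $\mathcal{O}(h)$ of a curve of length $\mathcal{O}(b'-b)$, so that $a^2\sum_j\mathbf{1}_{A_j}\lesssim q$. The events $A_j$ are predictable. By Hoeffding's lemma, the partial products of $\exp(\nu\cdot Y_j-C|\nu|^2a^2\mathbf{1}_{A_j})$ form a supermartingale for each $\nu\in\R^d$. The maximal inequality gives \eqref{tail}.

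To prove \eqref{approx}, write $\xi(s)-\xi(b)$ as the sum over $j$ of the time integrals of $-\nabla V_j$ along the trajectory. First let $b<s_j$ and $s_j+2r_j\leq\min(s,\tau)$. If $A_j$ does not occur, the trajectory misses $B_j$. Suppose that it occurs. The trajectory crosses the levels $[s_j,s_j+2r_j]$ in time $\mathcal{O}(h)$, under a force $\mathcal{O}(a/h)$. It therefore stays within $\mathcal{O}(ah)$ of the free motion in \eqref{def Y}. As $|\nabla^2V_j|\lesssim a/h^2$, the contribution of the cell is $Y_j+\mathcal{O}(a^2)$. These errors add up to $\mathcal{O}(q)$. Any other cell that contributes to $\xi(s)-\xi(b)$ or to $M(s)$ lies within $\mathcal{O}(h)$ of $x(b)$ or $x(\min(s,\tau))$. There are $\mathcal{O}(1)$ such cells, and each contributes $\mathcal{O}(a)$.
\end{proof}

\subsection{Lower bounds}
For two states at level $b$ we denote the trajectories by $(x^1,\xi^1)$ and $(x^2,\xi^2)$, and we set $Z=\xi^2-\xi^1$.

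\begin{lemma}\label{lemma lower}
Let $V$ be nondegenerate. There are constants $q_0,c_1,\rho\in(0,1)$ and $C_1>1$ with the following property. Assume that $q\leq q_0$ and $b'-b\geq C_1h$, and let $n\perp e$ be an $\F_b$-measurable unit vector.
\begin{itemize}
\item[\rm(a)] For any state at level $b$, we have $\PP_b\big(n\cdot(\xi(b')-\xi(b))\geq c_1\sqrt q\big)\geq\rho$.
\item[\rm(b)] If two states at level $b$ satisfy
\begin{align}\label{separation}
|x^1(b)-x^2(b)|\geq C_1\big(h+(b'-b)(|Z(b)|+\sqrt q)\big),
\end{align}
then, with $\PP_b$-probability at least $\rho$,
\begin{align}\label{success}
n\cdot(Z(b')-Z(b))\geq c_1\sqrt q\quad\mbox{and}\quad\sup_{b\leq s\leq b'}|Z(s)-Z(b)|\leq C_1\sqrt q.
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
We prove (b). For (a), omit the first trajectory from the argument. Let $X=n\cdot(M^2(b')-M^1(b'))$. We claim that
\begin{align}\label{variance}
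\E_bX^2\gtrsim q,
\end{align}
uniformly for all large $C_1$ and small $q_0$.

Let $G_s\in\F_s$ be the event that both velocities stay within $C\sqrt q$ of their initial values up to level $s$. Since $a\leq\sqrt q$, Lemma \ref{lemma martingale} gives $\PP_b(G_{b'})\geq1/2$ for a suitable $C$. On $G_s$, both velocities make an angle at most $1/15$ with $e$, provided $q_0$ is small. If $C_1$ is large, \eqref{slope} and \eqref{separation} also give $|x^1(s)-x^2(s)|\geq C_1h$ on $G_s$.

Choose $C_2$ such that every cell meeting $\Gamma$ at a level in $[b,2b]$ has diameter less than $C_2h$. Consider an interval $(s,s+C_2h]\subset(b,b']$, and assume that $G_s$ occurs. Let $e'$ be the direction of $\xi^2(s)$, and let $y$ be the point at level $s+C_2h$ on the tangent line $x^2(s)+\R e'$. The component $n'$ of $n$ orthogonal to $e'$ has length at least $1/2$. Let $B_j\ni y$ be the first cell that satisfies \eqref{nondeg} for $y$, $e'$ and $n'/|n'|$. Then $j$ is $\F_s$-measurable and $s<s_j\leq s+C_2h$.

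Between the levels $s$ and $s_j$, the second trajectory deviates from its tangent line by $\mathcal{O}(ah)$ in position and $\mathcal{O}(a)$ in velocity. Hence $A_j$ occurs for this trajectory. The derivative in the direction $e'$ integrates to zero along the line, so
\begin{align*}
n\cdot Y_j^2=-\frac{1}{|\xi^2(s)|}\int_{\R}n'\cdot\nabla V_j(y+te')\,\rd t+\mathcal{O}(a^2).
\end{align*}
On the other hand, $Y_j^1=0$ if $C_1$ is much larger than $C_2$. Since $s_j>s$, conditioning on $\F_s$ does not change the law of $V_j$. Thus $\E_s|n\cdot(Y_j^2-Y_j^1)|^2\gtrsim a^2$ on $G_s$. There are $\gtrsim(b'-b)/h$ disjoint intervals of the above kind, and martingale differences are orthogonal. This proves \eqref{variance}.

By \eqref{tail} we have $\E_bX^4\lesssim q^2$. Together with \eqref{variance} and H\"older's inequality, this gives $\E_b|X|\gtrsim\sqrt q$. As $X$ has mean zero, $\E_bX_+\gtrsim\sqrt q$. By Cauchy--Schwarz, $\PP_b(X\geq2c_1\sqrt q)\geq2\rho$ for some $c_1,\rho>0$ that do not depend on $C_1$ and $q_0$. Finally, $a+q\leq(C_1^{-1/2}+q_0^{1/2})\sqrt q$. After increasing $C_1$ and decreasing $q_0$, the claim follows from \eqref{approx} and \eqref{tail}.
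\end{proof}

\section{Local steering}\label{sec steering}

In this section $V$ is nondegenerate, $4\alpha+3\beta\leq3$, all trajectories have energy $1/2$, and $\Lambda=[1/2,2]$. At level $b$ we use the scales \eqref{scales}, with $a=b^{-\alpha}$ and $h=b^{\beta}$. Note that $\ell/h\to\infty$ and $\ell/b\to0$ as $b\to\infty$, and that an interval of length $\ell$ has $q=\sigma^2$ in \eqref{window}. The trivial bound on the force gives
\begin{align}\label{trivial}
|\xi(s)-\xi(b)|\lesssim a\ell/h=a^{1/3},\qquad b\leq s\leq b+2\ell.
\end{align}
Thus a trajectory with $\angle(\xi(b),e)\leq1/30$ defines a state at each of these levels.

Let $p$ denote the component of $\xi$ orthogonal to $e$. Conservation of energy and \eqref{slope} give
\begin{align}\label{transverse}
\xi=p+(1-|p|^2)^{1/2}e+\mathcal{O}(a),\qquad\frac{\rd x}{\rd s}=e+\frac{p}{(1-|p|^2)^{1/2}}+\mathcal{O}(a).
\end{align}
The map $p\mapsto p(1-|p|^2)^{-1/2}$ does not decrease distances.

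\begin{proposition}\label{prop steering}
There is a constant $A$ such that the following holds for large $R$. Consider two states at level $b$ with $\angle(\xi^i(b),e)\leq1/30$ and $|p^1(b)-p^2(b)|=A\sigma$. Let $n\perp e$ be an $\F_b$-measurable unit vector, and let $b'=b+2\ell$. Choose $i\in\{1,2\}$ so that $n\cdot p^i(b')$ is maximal, and put $D=p^i(b')-p^1(b)$. Then
\begin{align}\label{gain}
\E_b(n\cdot D)\gtrsim\sigma.
\end{align}
Moreover, $|D|\lesssim a^{1/3}$ and $\PP_b(|D|>\lambda\sigma)\lesssim\exp(-c\lambda^2)$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
The last two bounds follow from \eqref{trivial} and Lemma \ref{lemma martingale}. We have
\begin{align*}
n\cdot D=n\cdot(\xi^1(b')-\xi^1(b))+(n\cdot Z(b'))_+.
\end{align*}
By Lemma \ref{lemma martingale}, the first term has conditional mean $\mathcal{O}(a+\sigma^2)=o(\sigma)$. Put $w=A\sigma$. It remains to show that
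\begin{align}\label{overtake}
\PP_b(n\cdot Z(b')\geq w/2)\geq c(A)>0.
\end{align}
We first separate the two trajectories and then let the second one overtake the first in the velocity component along $n$.

\emph{Step 1.} We claim that for large $A$ there is an $\F_b$-measurable level $t_0\in\{b,b+\ell\}$ such that, with $\PP_b$-probability at least $1/2$,
\begin{align}\label{step one}
|x^1(t_0)-x^2(t_0)|\geq w\ell/4,\qquad|Z(t_0)|\leq3w.
\end{align}
By \eqref{transverse}, $|Z(b)|\leq2w$. If the first inequality holds at level $b$, take $t_0=b$. Otherwise take $t_0=b+\ell$. By Lemma \ref{lemma martingale}, with probability at least $1/2$ neither velocity changes by more than $w/100$ on $[b,b+\ell]$. On this event, \eqref{transverse} shows that $x^2-x^1$ changes by at least $w\ell/2$, and \eqref{step one} follows.

\emph{Step 2.} Assume \eqref{step one}. Let $\eta\in(0,1/2)$ be a small constant and let $m$ be the least integer such that $c_1\sqrt{\eta m}\geq5A$. Divide $[t_0,t_0+\eta\ell]$ into $m$ equal intervals. Each has $q=(1+o(1))\eta\sigma^2/m$ as $R\to\infty$. For large $A$ and $R$, the sum of $c_1\sqrt q$ over these intervals therefore lies between $4w$ and $6w$. Also $\sqrt q\leq w$, and the first two assumptions of Lemma \ref{lemma lower} hold on each interval.

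Call an interval successful if \eqref{success} holds on it. As long as all intervals have been successful, we have $|Z|\leq C_3w$, where $C_3=3+6C_1/c_1$. By \eqref{slope}, the distance between the trajectories is then at least
\begin{align*}
w\ell/4-CC_3\eta w\ell\geq w\ell/8,
\end{align*}
provided $\eta$ is small. Since $h=w\ell/A$, the right side of \eqref{separation} for the next interval is at most
\begin{align*}
C_1\big(2/A+\eta(C_3+1)\big)w\ell.
\end{align*}
We fix first $\eta$ and then $A$ so that this is at most $w\ell/8$. Then Lemma \ref{lemma lower} (b) applies to the next interval. Hence all $m$ intervals are successful with conditional probability at least $\rho^m$. In that case
\begin{align*}
n\cdot Z(t_0+\eta\ell)\geq-3w+4w=w.
\end{align*}

\emph{Step 3.} If $A$ is large, Lemma \ref{lemma martingale} shows that with conditional probability at least $1/2$ the vector $Z$ changes by at most $w/2$ between the levels $t_0+\eta\ell$ and $b'$. This proves \eqref{overtake} with $c(A)=\rho^m/4$.
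\end{proof}

\section{Global arguments}\label{sec global}

We write $\phi_t$ for the flow of \eqref{Newton}. It preserves Lebesgue measure on phase space, which we denote by $|\cdot|$.

\subsection{Proof of Theorem \ref{thm ae}}
It suffices to treat a fixed interval $I$, since countably many exhaust $(0,\infty)$. Choose $\Lambda$ such that its interior contains $\sqrt{2E}$ for all $E\in I$. Let $\Lambda'$ be a smaller compact interval with the same property, contained in the interior of $\Lambda$. Fix $0<\mu<\alpha$ with $4\mu\leq2\alpha+\beta-1$. For large $R_0$, put
\begin{align*}
O=\{(x,\xi):\,|x|\geq R_0,\ |\xi|\in\Lambda',\ x\cdot\xi\geq-|x||\xi|/2\}.
\end{align*}
Fix $(x_*,\xi_*)\in O$. We apply Lemma \ref{lemma martingale} with $e=\xi_*/|\xi_*|$ on the intervals $[b_k,2b_k]$, where $b_k=2^kR$. Here $\sqrt q\leq b_k^{-2\mu}$. If the trajectory defines a state at level $b_k$, then its velocity changes by at most $b_k^{-\mu}$ on the next interval, except with conditional probability $C\exp(-cb_k^{2\mu})$. As long as no exception occurs, the trajectory does define a state at each $b_k$, because $\sum_kb_k^{-\mu}$ is small. Therefore
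\begin{align*}
\PP\big((x_*,\xi_*)\mbox{ does not scatter}\big)\lesssim\exp(-c|x_*|^{2\mu}).
\end{align*}
By Fubini's theorem, $N_+(I)\cap O$ has finite measure almost surely. The same then holds for
\begin{align*}
F=N_+(I)\cap\big(O\cup\{|x|\leq R_0\}\big).
\end{align*}

The rest is a form of the classical capture argument, cf.\ \cite{Hunziker,Simon}. On $N_+(I)\setminus F$ we have $\frac{\rd}{\rd t}|x|\leq-c$, while the speed is bounded on $H^{-1}(I)$. Hence every trajectory in $N_+(I)$ spends an infinite amount of positive time in $F$. For positive integers $r,T$, let $K$ be the set of points of $N_+(I)$ such that $|x(0)|\leq r$ and $|x(-t)|>r$ for all $t\geq T$. A trajectory spends time at most $T$ in $K$, so
\begin{align*}
\int_K\int_0^{\infty}\mathbf{1}_F(\phi_tz)\,\rd t\,\rd z=\int_F\int_0^{\infty}\mathbf{1}_K(\phi_{-t}z)\,\rd t\,\rd z\leq T|F|<\infty.
\end{align*}
Thus $|K|=0$. These sets cover $N_+(I)\setminus N_-(I)$, which is therefore a null set. By time reversal, so is $N_-(I)\setminus N_+(I)$. Finally, $N_+(I)\cap N_-(I)$ is contained in the union of $F$ and its image under $(x,\xi)\mapsto(x,-\xi)$, so it has finite measure. \qed

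\subsection{Proof of Theorem \ref{thm sharp} (ii)}
Fix $\Lambda$ and a sufficiently large $R_0=R_0(\Lambda)$. Let $S$ be the set of scattering initial conditions $(x_*,\xi_*)$ such that $|x_*|\geq R_0$, $x_*\cdot\xi_*\geq0$, and
\begin{align}\label{stay}
|\xi(t)|\in\Lambda,\qquad\angle(\xi(t),\xi_*)\leq1/20
\end{align}
for all $t\geq0$. Every scattering trajectory lies in $S$ at some positive integer time, for some $\Lambda$ with rational endpoints. By invariance of the measure and Fubini's theorem, it suffices to show that a fixed point $(x_*,\xi_*)$ belongs to $S$ with probability zero.

Let $e=\xi_*/|\xi_*|$, $b_0=R$ and $b_{k+1}=b_k+q_0b_k^{2\alpha+\beta}$. Since $2\alpha+\beta\leq1$ and $\alpha>0$, the intervals $[b_k,b_{k+1}]$ satisfy the assumptions of Lemma \ref{lemma lower}, with $q=q_0$. If \eqref{stay} holds up to level $b_k$, then
\begin{align*}
\PP_{b_k}\big(|\xi(b_{k+1})-\xi(b_k)|\geq c_1\sqrt{q_0}\big)\geq\rho.
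\end{align*}
By the conditional Borel--Cantelli lemma, almost surely on the event that \eqref{stay} holds forever, infinitely many of these increments are at least $c_1\sqrt{q_0}$. Then the velocity does not converge. \qed

\subsection{Nested arcs of trajectories}
We turn to Theorem \ref{thm sharp} (i). Multiplying $V$ by a constant and rescaling time, we may assume that $E=1/2$. Fix orthogonal unit vectors $e,n_0$, let $x_*=Re$, and put $\theta=10^{-3}$. For $u\in J_0=[0,\theta]$, consider the trajectory of energy $1/2$ that starts at $x_*$ with $p=un_0$ and $e\cdot\xi>0$. Define
\begin{align*}
b_0=R,\qquad\sigma_k=b_k^{-2\alpha/3},\qquad b_{k+1}=b_k+2b_k^{\beta}/\sigma_k.
\end{align*}
Since $4\alpha+3\beta\leq3$, we have
\begin{align}\label{divergence}
\sum_k\sigma_k=\frac12\sum_k(b_{k+1}-b_k)b_k^{-4\alpha/3-\beta}=\infty.
\end{align}
Let $p_k(u)$ be the transverse velocity of the trajectory with parameter $u$ at level $b_k$.

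We steer the two ends of an arc so as to decrease the function
\begin{align}\label{Phi}
\Phi(p,p')=|p-\bar p|^2+400\,(\theta-|p-p'|)_+^2,\qquad p,p'\in e^{\perp}.
\end{align}
The \emph{target} $\bar p$ alternates between $3\theta n_0$ and $-3\theta n_0$. The first term pulls one end towards the target, and the second keeps the ends apart. If $\Phi\leq64\theta^2$, then
\begin{align}\label{sublevel}
|p|\leq11\theta,\qquad|p-p'|\geq3\theta/5.
\end{align}
The gradient of $\Phi$ is Lipschitz in a neighborhood of the set \eqref{sublevel}. There we have $|\nabla_p\Phi+\nabla_{p'}\Phi|=2|p-\bar p|$ and $|\nabla_{p'}\Phi|=800(\theta-|p-p'|)_+$. Consequently,
\begin{align}\label{gradient}
|\nabla_p\Phi|+|\nabla_{p'}\Phi|\geq\sqrt{\Phi}.
\end{align}

We construct nested compact intervals $J_k$ with endpoints $u_k,v_k$ (in either order), together with a current target. These data are $\F_{b_k}$-measurable and have the following properties.
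\begin{enumerate}
\item[(1)] All trajectories from $J_k$ reach level $b_k$, with $\angle(\xi,e)\leq1/20$ on the way.
\item[(2)] We have $|p_k(u)-p_k(u_k)|\leq\theta$ for all $u\in J_k$.
\item[(3)] The value $\Phi_k=\Phi(p_k(u_k),p_k(v_k))$ satisfies $\theta^2<\Phi_k\leq64\theta^2$.
\end{enumerate}
They hold for $k=0$ with $u_0=0$, $v_0=\theta$ and either target.

Suppose that they hold for $k$. By (2) and \eqref{sublevel}, $|p_k|\leq12\theta$ on $J_k$, so all angles at level $b_k$ are at most $1/30$. By \eqref{trivial}, property (1) extends to level $b_{k+1}$ on all of $J_k$. The trajectories cross the hyperplanes transversally, so $p_k$ and $p_{k+1}$ are continuous on $J_k$.

By \eqref{sublevel}, there is a first point of $J_k$, seen from $u_k$, at which $p_k$ differs from $p_k(u_k)$ by exactly $A\sigma_k$. Apply Proposition \ref{prop steering} to $u_k$ (as the first state) and this point, with $n$ the direction of $-\nabla_p\Phi$ at $(p_k(u_k),p_k(v_k))$. Let $u_{k+1}$ be the parameter that is selected. Do the same at the other end $v_k$, with the direction of $-\nabla_{p'}\Phi$, and call the selected parameter $v^*$. If one of the gradients vanishes, use $n_0$ in its place. Put
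\begin{align*}
\Phi_k^*=\Phi(p_{k+1}(u_{k+1}),p_{k+1}(v^*)).
\end{align*}
Both arguments of $\Phi$ have moved by $o(1)$ as $R\to\infty$. Taylor's formula, Proposition~\ref{prop steering}, \eqref{gradient} and (3) give, for large $R$,
\begin{align}\label{drift}
\E_{b_k}\Phi_k^*-\Phi_k\leq-c\theta\sigma_k+C\sigma_k^2\leq-2c_2\sigma_k
\end{align}
with a constant $c_2>0$. This does not require the two selections to be independent.

Now move from $u_{k+1}$ towards $v^*$. Let $v_{k+1}$ be the first point at which $p_{k+1}$ differs from $p_{k+1}(u_{k+1})$ by $\theta$, or $v_{k+1}=v^*$ if there is none. This defines $J_{k+1}\subset J_k$ and ensures (2). The new value of $\Phi$ is at most $\Phi_k^*$, since the second term in \eqref{Phi} vanishes if $v_{k+1}\neq v^*$. There are three cases.
\begin{itemize}
\item If the new value lies in $(\theta^2,64\theta^2]$, we keep the target.
\item If it is at most $\theta^2$, we \emph{switch} to the other target. The targets are $6\theta$ apart, so after the switch $25\theta^2\leq\Phi_{k+1}\leq50\theta^2$.
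\item If it exceeds $64\theta^2$, the construction \emph{fails} and is stopped.
\end{itemize}
In the first two cases (1)--(3) hold for $k+1$.

\subsection{Completion of the proof of Theorem \ref{thm sharp}}
Let $\Delta_k=\Phi_k^*-\E_{b_k}\Phi_k^*$, and set $\Delta_k=0$ if the construction has already stopped. These are martingale differences. The tail bound in Proposition \ref{prop steering} implies
\begin{align*}
\E_{b_k}\exp(\lambda\Delta_k)\leq\exp(C_4\lambda^2\sigma_k^2),\qquad\lambda\in\R.
\end{align*}
Fix $k$ and let $\lambda=c_2/(C_4\sigma_k)$. Since $\sigma_i\leq\sigma_k$ for $i\geq k$, the sequence $\exp(\lambda\sum_{i=k}^l(\Delta_i-c_2\sigma_i))$, $l\geq k$, is a supermartingale with mean at most one. By the maximal inequality and a union bound over $k$,
\begin{align}\label{good event}
\sum_{i=k}^l(\Delta_i-c_2\sigma_i)\leq\theta^2\qquad\mbox{for all } 0\leq k\leq l,
\end{align}
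outside an event of probability at most $\sum_k\exp(-cb_k^{2\alpha/3})$. As $b_k\geq R+2k$, this probability tends to zero as $R\to\infty$.

Assume \eqref{good event}. Let $k$ be zero or an index at which the target has just been switched, so that $\Phi_k\leq50\theta^2$. Until the next switch, \eqref{drift} and \eqref{good event} give
\begin{align*}
\Phi_l^*\leq\Phi_k+\sum_{i=k}^l(\Delta_i-2c_2\sigma_i)\leq51\theta^2-c_2\sum_{i=k}^l\sigma_i.
\end{align*}
Hence the construction does not fail. By \eqref{divergence} and $\Phi\geq0$, the next switch occurs after finitely many steps. So there are infinitely many switches.

Choose $u\in\bigcap_kJ_k$. By (1), its trajectory stays in $\Gamma$ and satisfies $e\cdot\xi\geq1/2$, so that $|x(t)|\asymp t$ for large $t$. At a switch, $p_k(u_k)$ is within $\theta$ of the old target. By (2), $p_k(u)$ is within $2\theta$ of it. Thus $n_0\cdot p_k(u)\geq\theta$ for infinitely many $k$, and $n_0\cdot p_k(u)\leq-\theta$ for infinitely many $k$. The velocity of this trajectory has no limit.

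Such a trajectory exists on an event whose probability tends to one as $R\to\infty$. The union of these events over integer $R$ has probability one. \qed

\appendix
\section{Examples}\label{appendix}

\subsection{Nondegenerate potentials}
Choose the cells so that the balls $B(x_j,r_j/4)$ cover $\R^d$. For $\beta=0$ one can take $x_j\in\Z^d$ and $r_j=4\sqrt d$. In general one uses a lattice of spacing $2^{k\beta}$ in the $k$-th dyadic annulus. Let $0\leq\varphi\in C_c^{\infty}(B(0,1/4))$, $\varphi\neq0$, and set
\begin{align*}
V_j(x)=\omega_j\langle x_j\rangle^{-\alpha}\varphi\Big(\frac{x-x_j}{r_j}-z_j\Big).
\end{align*}
Here the $\omega_j$ are symmetric signs, the $z_j$ are uniformly distributed in $B(0,1/2)$, and all these variables are independent. Then \eqref{model} holds.

To check \eqref{nondeg}, choose $j$ with $y\in B(x_j,r_j/4)$. The point $(y-x_j)/r_j-z_j$ is uniformly distributed in a ball of radius $1/2$ that contains $B(0,1/4)$. Thus the left side of \eqref{nondeg} is at least
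\begin{align*}
c\langle x_j\rangle^{-2\alpha}\int_{B(0,1/4)}|n\cdot\nabla g(z)|^2\,\rd z,\qquad g(z)=\int_{\R}\varphi(z+te)\,\rd t.
\end{align*}
If this integral vanished, $g$ would be constant in the direction $n$. This is impossible, since the restriction of $g$ to $e^{\perp}$ is nonzero and compactly supported. By compactness, the integral is bounded below uniformly in $e$ and $n$.

\subsection{A deterministic potential}
Let $\alpha+\beta<1$, and let $V(x)=W(|x|)$ be smooth, with $W(r)=r^{-\alpha}\cos(r^{1-\beta})$ for large $r$. This potential obeys the same pointwise bounds as \eqref{model}. If $W'(r)>0$, the circle of radius $r$ carries a periodic trajectory of energy $W(r)+rW'(r)/2$. This function of $r$ oscillates with amplitude of order $r^{1-\alpha-\beta}$, while $W(r)\to0$. Hence there are arbitrarily large circular trajectories at every positive energy, and the conclusion of Theorem \ref{thm all} fails without randomness.

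\end{document}
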